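\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)}, noitemsep, topsep=3pt, leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\area}{area}

\title{Finding largest empty convex polygons in near-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hole in a planar point set is the vertex set of a convex polygon that contains no other point of the set.
We show that a hole with the most vertices among $n$ points in general position can be found in $O(n^2\log^2n)$ time, improving the cubic bound of Avis and Rappaport from 1985.
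We also count $k$-holes with $O(kn^2\log^2n)$ arithmetic operations and find a hole of maximum area in $O(n^2\log^4n)$ time.
The algorithms work with cliques in capped ordered graphs.
The natural dynamic program for these cliques has a state for every edge; we prove that in the graphs arising from point sets, it changes its value at only $O(n\log n)$ places.
\end{abstract}

\maketitle

\section{Introduction}

A set of points in the plane is in \emph{general position} if no three of them are collinear.
A \emph{hole} in such a set $S$ is a subset of at least three points that is the vertex set of a convex polygon containing no other point of $S$.
A \emph{$k$-hole} is a hole with $k$ points.
Every sufficiently large set in general position has a $6$-hole~\cite{Gerken,Nicolas}, while arbitrarily large sets have no $7$-hole~\cite{Horton}.
In 1985, Avis and Rappaport~\cite{AR} showed how to find a largest hole among $n$ given points in $O(n^3)$ time.
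Later algorithms use less space~\cite{EG} or are faster on favourable inputs~\cite{DEO}, but to our knowledge, whether the problem can be solved in subcubic time in the worst case has remained open.
We show that near-quadratic time suffices.

\begin{theorem}
\label{thm:largest}
A largest hole in a set of $n$ points in general position can be found in $O(n^2\log^2n)$ time.
\end{theorem}

All running times refer to the real RAM.
The same saving is possible when holes are compared by the areas of their convex hulls.

\begin{theorem}
\label{thm:area}
Given $n$ points in general position, a hole of maximum area can be found in $O(n^2\log^4n)$ time.
For any given $k\geq3$, a $k$-hole of maximum or of minimum area can be found, if a $k$-hole exists, in $O(kn^2\log^4n)$ time.
\end{theorem}

Theorem~\ref{thm:largest} is one instance of a result on weighted sums.
When the elements of a set carry weights $\lambda(\cdot)$ in a commutative semiring, we write $\lambda(K)$ for the product of the weights of the elements of a subset $K$.

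\begin{theorem}
\label{thm:sum}
Given $n$ points in general position with weights in a commutative semiring, the sum of $\lambda(K)$ over all holes $K$ can be computed with $O(n^2\log^2n)$ semiring operations and $O(n^2\log^2n)$ additional time.
The numbers of $j$-holes for all $j\leq k$ can be computed with $O(kn^2\log^2n)$ arithmetic operations.
\end{theorem}

Our approach comes from the work of Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW} on colouring polygon visibility graphs.
They replace the geometry by a condition on ordered graphs.
A graph on the vertex set $\{1,\ldots,n\}$ is \emph{capped} if $ad$ is an edge whenever $a<b<c<d$ and both $ac$ and $bd$ are edges.
They compute the clique number of a capped graph by peeling off layers of edges, each layer being cut out by one threshold at every vertex.
We likewise describe the cliques of a capped graph by thresholds at its vertices.
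The new point is that, in the graphs that we need, only $O(n\log n)$ thresholds matter in total, however large the clique number and the number of edges may be.

For an edge $wu$ with $w<u$, let $s(w,u)$ be the least neighbour of $w$ greater than $u$, or $\infty$ if there is none.
We call a graph on $\{1,\ldots,n\}$ \emph{persistent} if
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} any two consecutive vertices are adjacent,
\item\label{P2} it is capped, and
\item\label{P3} for every edge $wu$ with $w<u$ and $s(w,u)<\infty$, the vertices $u$ and $s(w,u)$ are adjacent.
\end{enumerate}
The name comes from the study of terrain visibility graphs~\cite{AEK}; we state the conditions in the form in which we use them.
We cannot afford to list the edges, so we access the graph through queries.
A \emph{successor query} takes an edge $wu$ with $w<u$ and returns $s(w,u)$.
A \emph{triangle query} takes two edges $wu$ and $uv$ with $w<u<v$ and tells whether $wv$ is an edge.
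In Section~\ref{sec:reduction}, we derive Theorems~\ref{thm:largest} and~\ref{thm:sum} from the following.

\begin{theorem}
\label{thm:persistent}
For a persistent graph on $n\geq2$ vertices with weights in a commutative semiring, the sum of $\lambda(K)$ over all cliques $K$ with $|K|\geq2$ can be computed with $O(n\log n)$ successor queries, $O(n\log^2n)$ triangle queries, $O(n\log^2n)$ semiring operations, and $O(n\log^2n)$ additional time.
In every multiplication performed, one factor is the weight of a vertex.
\end{theorem}

We bound the number of thresholds in Section~\ref{sec:blocks}, prove Theorem~\ref{thm:persistent} in Section~\ref{sec:sweep}, and prove Theorem~\ref{thm:area} in Section~\ref{sec:area}.
Section~\ref{sec:polygons} contains an application to the \emph{visibility graph} of a simple polygon, in which two vertices are adjacent if the segment between them lies in the closed polygon.

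\begin{theorem}
\label{thm:polygon}
Let $P$ be a simple polygon with $n$ vertices in general position whose visibility graph has $m$ edges.
A maximum clique of that graph can be found from $P$ in $O(m\log^2n)$ time.
\end{theorem}

We prove no lower bounds.
Our method also depends on the polygons being empty, so it does not improve the $O(n^3)$ bound of Chvátal and Klincsek~\cite{CK} for the following problem.

\begin{problem}
Can a largest subset in convex position among $n$ points in the plane be found in near-quadratic time?
\end{problem}

Before turning to the proofs, we compare these results with earlier ones and say which ingredients are borrowed.

\subsection*{Algorithms for holes and cliques}

The algorithm of Avis and Rappaport~\cite{AR} tries every point as an extreme vertex of the hole and runs a dynamic program over the edges of the visibility graph of a star-shaped polygon.
Edelsbrunner and Guibas~\cite{EG} reduced the space to linear while keeping the cubic running time.
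Dobkin, Edelsbrunner, and Overmars~\cite{DEO} achieved time $O(T)$, where $T$ is the number of $3$-holes.
Their algorithm remains preferable to ours when $T$ is close to $n^2$, but $T$ can be as large as $\binom n3$.

Eppstein, Overmars, Rote, and Woeginger~\cite{EORW} optimize the area of a $k$-hole in $O(kn^3)$ time.
Mitchell, Rote, Sundaram, and Woeginger~\cite{MRSW} count convex and empty convex $k$-gons in $O(kn^3)$ time, and Bae~\cite{Bae} counts $k$-holes in $O(kT)$ time.
For a maximum clique in a polygon visibility graph, there are an $O(n^3)$-time algorithm of Eidenbenz and Stamm~\cite{ES} and an $O(n^2m)$-time algorithm of Ghosh, Shermer, Bhattacharya, and Goswami~\cite{GSBG}; the latter needs only the graph and the boundary order.

\subsection*{Sources of the method}

The reduction in Section~\ref{sec:reduction} and the dynamic program over edges go back to Avis and Rappaport~\cite{AR}.
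The lists used in Section~\ref{sec:sweep} are essentially the queues with which Dobkin, Edelsbrunner, and Overmars~\cite{DEO} build the visibility graph.
They transfer vertices between queues one at a time, whereas we transfer whole blocks and show that the dynamic program can follow along.
A related phenomenon was found by Aronov et al.~\cite{flarb}: inserting points in convex position, in order, into a Voronoi diagram causes only logarithmically many amortized pointer changes.
Section~\ref{sec:area} uses the fact that the edges of a capped graph across a cut are described by two inequalities.
This idea underlies the compact representations of Cardinal and Yuditsky~\cite{CY}, which follow earlier ones of Agarwal, Alon, Aronov, and Suri~\cite{AAAS} for polygon visibility graphs.

\section{From holes to persistent graphs}
\label{sec:reduction}

A \emph{terrain} is a sequence of points $q_1,\ldots,q_n$ in general position with increasing first coordinates.
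Its \emph{visibility graph} has vertex set $\{1,\ldots,n\}$, and $i<j$ are adjacent if every $q_k$ with $i<k<j$ lies below the segment $q_iq_j$.
We use the ray-shooting theorem of Hershberger and Suri~\cite{HS}: a simple polygon with $n$ vertices can be preprocessed in $O(n\log n)$ time so that the first point at which a query ray leaves the polygon can be found in $O(\log n)$ time.
The structural part of the next lemma is well known.

\begin{lemma}
\label{lem:terrain}
The visibility graph of a terrain with $n$ points is persistent.
After $O(n\log n)$ preprocessing time, a successor query takes $O(\log n)$ time and a triangle query takes constant time.
\end{lemma}

\begin{proof}
Condition \ref{P1} is immediate.
Write $\mu(i,j)$ for the slope of $q_iq_j$.
If $a<b<c<d$ and $ac$ and $bd$ are edges, then $q_b$ is below $q_aq_c$ and $q_c$ is below $q_bq_d$, so
\[\mu(a,b)<\mu(a,c)<\mu(b,c)<\mu(b,d)<\mu(c,d).\]
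Hence $q_b$ and $q_c$ are below $q_aq_d$.
Every $q_k$ with $a<k<d$ is below $q_aq_c$ or below $q_bq_d$, and therefore below $q_aq_d$.
This proves \ref{P2}.

A vertex $u>w$ is adjacent to $w$ exactly when $\mu(w,u)>\mu(w,k)$ for all $k$ with $w<k<u$.
Thus, for an edge $wu$ with $w<u$, the value $v=s(w,u)$ is the least index greater than $u$ such that $q_v$ is above the line $q_wq_u$.
The points strictly between $q_u$ and $q_v$ are below that line and hence below $q_uq_v$.
This proves \ref{P3}.

If $wu$ and $uv$ are edges with $w<u<v$, then $wv$ is an edge if and only if $q_u$ is below $q_wq_v$, which answers a triangle query.
For successor queries, close the path $q_1\cdots q_n$ to a simple polygon by adding two vertical sides and a horizontal side above all the points.
If $u=n$, the answer is $\infty$, and if $q_{u+1}$ is above the line $q_wq_u$, it is $u+1$.
Otherwise, shoot a ray from $q_u$ to the right along that line.
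The answer is $v$ if the ray leaves the polygon through $q_{v-1}q_v$, and it is $\infty$ if the ray leaves through an added side.
\end{proof}

Let $o,p_1,\ldots,p_n$ be points in general position such that $p_1,\ldots,p_n$ lie strictly to the right of $o$ and are numbered counterclockwise around $o$.
Let $G(o;p_1,\ldots,p_n)$ be the graph on $\{1,\ldots,n\}$ in which $i$ and $j$ are adjacent if the triangle $op_ip_j$ contains none of the other points.

\begin{lemma}
\label{lem:anchor}
The graph $G(o;p_1,\ldots,p_n)$ is the visibility graph of a terrain, which can be computed in $O(n)$ time.
A set $K$ of at least two vertices is a clique if and only if $\{o\}\cup\{p_i\colon i\in K\}$ is a hole in $\{o,p_1,\ldots,p_n\}$.
\end{lemma}

\begin{proof}
Put the origin at $o$, and let $q_i$ be the image of $p_i$ under the projective map $(x,y)\mapsto(y/x,1/x)$.
On the half-plane $x>0$, this map preserves segments and general position.
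It takes the segment $op$ without $o$ to the upward vertical ray from the image of $p$.
So it takes the triangle $op_ip_j$ without $o$ to the set of points on or vertically above the segment $q_iq_j$.
This proves the first statement.

If $H=\{o\}\cup\{p_i\colon i\in K\}$ is a hole, then every triangle spanned by $H$ is empty, so $K$ is a clique.
Conversely, let $K$ be a clique.
The point $o$ is a vertex of the convex hull of $H$, so this hull is the union of the triangles $op_ip_j$ in which $p_i$ and $p_j$ are vertices of the hull.
These triangles are empty, so the hull contains none of the given points except its own vertices.
Thus $H$ is a hole.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:largest} and \ref{thm:sum}, assuming Theorem \ref{thm:persistent}]
After a small shear, which preserves holes and areas, the points have distinct first coordinates.
For each point $o$ with at least two points to its right, sort those points around $o$.
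By Lemma~\ref{lem:anchor}, the holes with leftmost point $o$ correspond to the cliques of size at least two in the visibility graph of a terrain.
Lemma~\ref{lem:terrain} and Theorem~\ref{thm:persistent} give the sum over these cliques at cost $O(n\log^2n)$.
Multiplying by $\lambda(o)$ and summing over $o$ proves the first statement of Theorem~\ref{thm:sum}.

To count holes, give every point the weight $z$ in $\mathbb{Z}[z]/(z^{k+1})$.
An addition or a multiplication by $z$ takes $O(k)$ arithmetic operations, and the coefficient of $z^j$ in the result is the number of $j$-holes.

To find a largest hole, give every point the weight $1$ in the $(\max,+)$ semiring.
With each computed value, keep a pointer to a linked list of points attaining it.
A semiring addition selects one of two pointers, and a multiplication by the weight of a point puts one new cell in front of a list.
Both take constant time.
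\end{proof}

\section{Blocks in persistent graphs}
\label{sec:blocks}

In this section and the next, $G$ is a persistent graph on $\{1,\ldots,n\}$.
Let $N^-(u)$ be the set of neighbours of $u$ that are less than $u$.
For $u<v\leq\infty$, define
\[B(u,v)=\{w\in N^-(u)\colon s(w,u)=v\}.\]
The non-empty sets $B(u,v)$ are the \emph{blocks} of $u$; they partition $N^-(u)$.
A block $B(u,v)$ is \emph{proper} if $v<\infty$, and in that case $uv$ is an edge by \ref{P3}.
We say that a clique $K$ \emph{leads to} an edge $uv$ with $u<v$ if $\max K=u$ and $K\cup\{v\}$ is a clique.

\begin{lemma}
\label{lem:basic}
The following hold for every vertex $u$.
\begin{enumerate}
\item If $w,w'\in N^-(u)$ and $w<w'$, then $s(w,u)\leq s(w',u)$.
So the blocks $B(u,v)$, taken in increasing order of $v$, are consecutive parts of the sorted set $N^-(u)$.
\item If $uv$ is an edge with $u<v$, then a vertex $w\in N^-(u)$ is adjacent to $v$ if and only if $s(w,u)\leq v$.
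\item If $uv$ is an edge with $u<v$, then the cliques leading to $uv$ are exactly $\{u\}$ and the sets $K\cup\{u\}$ such that $K$ leads to an edge $wu$ with $s(w,u)\leq v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $v=s(w',u)$ is finite.
Then $w<w'<u<v$, and $wu$ and $w'v$ are edges.
So $wv$ is an edge by \ref{P2}, and $s(w,u)\leq v$.

For (2), necessity is clear, and so is sufficiency when $s(w,u)=v$.
If $y=s(w,u)<v$, then \ref{P2} applies to $w<u<y<v$ and the edges $wy$ and $uv$.

For (3), every clique leading to $uv$ has the stated form by (2).
Conversely, let $K$ lead to $wu$, where $s(w,u)\leq v$.
Then $wv$ is an edge by (2).
For every other $y\in K$, we have $y<w<u<v$ with edges $yu$ and $wv$, so $yv$ is an edge.
Hence $K\cup\{u,v\}$ is a clique.
\end{proof}

By Lemma~\ref{lem:basic}(3), as $v$ runs through the greater neighbours of $u$, the family of cliques leading to $uv$ only grows, and it changes only when $B(u,v)$ is a block.
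These values of $v$ are the thresholds mentioned in the introduction.

\begin{proposition}
\label{prop:blocks}
A persistent graph on $n$ vertices has at most $n\lceil\log_2n\rceil$ proper blocks.
\end{proposition}

To count blocks, we use the \emph{halving tree}.
Its root is the interval $\{1,\ldots,n\}$, and each node $I$ with at least two elements has as its children a left part $I^-$ and a right part $I^+$ whose sizes differ by at most one.
Every vertex belongs to at most $\lceil\log_2n\rceil$ non-leaf nodes.
For any two vertices $w<v$, exactly one node $I$ \emph{separates} them, meaning that $w\in I^-$ and $v\in I^+$.

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
Consider a proper block $B(u,v)$, and let $w$ be its greatest element.
The vertices $w$, $u$, and $v$ form a triangle, and $w$ has no neighbour strictly between $u$ and $v$.

\begin{claim}
\label{claim:corner}
The vertex $v$ has no neighbour strictly between $w$ and $u$.
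\end{claim}

\begin{proof}
Otherwise, let $y$ be the greatest such neighbour.
By \ref{P1}, the vertex $y$ has a neighbour strictly between $y$ and $v$; let $z$ be the greatest one.
Then $s(y,z)=v$, so $zv$ is an edge by \ref{P3}, and the choice of $y$ gives $z\geq u$.
If $z=u$, then $y\in B(u,v)$, contrary to the choice of $w$.
If $z>u$, then $w<y<u<z$ with edges $wu$ and $yz$.
So $wz$ is an edge, contrary to $s(w,u)=v$.
\end{proof}

Let $I$ be the node separating $w$ and $v$.
If $u\in I^-$, charge the block to the pair $(w,I)$.
In this case, $u$ is the greatest neighbour of $w$ in $I^-$ and $v$ is the least neighbour of $w$ in $I^+$, so the pair determines the block.
If $u\in I^+$, charge the block to the pair $(v,I)$.
By Claim~\ref{claim:corner}, $u$ is then the least neighbour of $v$ in $I^+$, so again the pair determines the block.
A pair $(x,I)$ can receive a charge of the first kind only if $x\in I^-$, and of the second kind only if $x\in I^+$.
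Hence each of the at most $n\lceil\log_2n\rceil$ pairs is charged at most once.
\end{proof}

\section{Summing over cliques}
\label{sec:sweep}

We now prove Theorem~\ref{thm:persistent}.
For an edge $uv$ with $u<v$, let $g(u,v)$ be the sum of $\lambda(K)$ over all cliques $K$ leading to $uv$.
Grouping cliques by their two greatest vertices, we see that the sum to be computed is
\begin{equation}
\label{eq:total}
\sum_{v=2}^n\lambda(v)\sum_{u\in N^-(v)}g(u,v).
\end{equation}
For vertices $u\leq t$, define
\[g_t(u)=\lambda(u)\Bigl(1+\sum_{\substack{w\in N^-(u)\\ s(w,u)\leq t}}g(w,u)\Bigr).\]
The next lemma lets us keep a single value for each vertex instead of one for each edge.

\begin{lemma}
\label{lem:stable}
If $wu$ is an edge and $w<u\leq t<s(w,u)$, then $g_t(w)=g(w,u)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(3) gives $g_u(w)=g(w,u)$.
The expressions for $g_t(w)$ and $g_u(w)$ differ only in the terms with $y\in N^-(w)$ and $u<s(y,w)\leq t$.
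For such $y$, the vertex $s(y,w)$ would be a neighbour of $w$ by \ref{P3}, contrary to $t<s(w,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:persistent}]
The algorithm runs in rounds $1,\ldots,n$.
It maintains a value $a(u)$ and a sorted list $L(u)$ for each vertex $u$ seen so far, and a bucket $U(v)$ for each later vertex $v$.
After round $t$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}, widest=iii]
\item For $u\leq t$, we have $L(u)=\{w\in N^-(u)\colon s(w,u)>t\}$.
\item For $u\leq t$, we have $a(u)=g_t(u)$.
\item For $t<v\leq n$, the bucket $U(v)$ consists of the vertices $u\leq t$ such that $L(u)\neq\emptyset$ and $s(\min L(u),u)=v$.
\end{enumerate}
By (i) and \ref{P1}, each vertex $w<t$ lies in exactly one list, that of its greatest neighbour not exceeding $t$.
We store each list as a balanced search tree whose nodes record the sums of the values $a(w)$ in their subtrees.
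Splitting a list, concatenating two lists, and changing one value each take $O(\log n)$ time and semiring additions (see~\cite{Tarjan}).
To \emph{schedule} a vertex $u$ with non-empty list is to compute $v=s(\min L(u),u)$ and, if $v$ is finite, to put $u$ into $U(v)$.

In round $1$, set $L(1)=\emptyset$ and $a(1)=\lambda(1)$.
In round $v\geq2$, begin with the list $M=(v-1)$, and do the following for each $u\in U(v)$ in decreasing order.
\begin{enumerate}
\item Split off from $L(u)$ the prefix $B$ of the vertices adjacent to $v$, and read off $b=\sum_{w\in B}a(w)$.
\item Insert $B$ into $M$ immediately before $u$.
\item Replace $a(u)$ by $a(u)+\lambda(u)b$, updating the sums in $M$.
\item If $L(u)$ is still non-empty, schedule $u$.
\end{enumerate}
To finish the round, set $L(v)=M$ and $a(v)=\lambda(v)$, schedule $v$, and add $\lambda(v)\sum_{u\in M}a(u)$ to the output.

Suppose that (i)--(iii) hold after round $v-1$.
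By Lemma~\ref{lem:basic}(1), the bucket $U(v)$ consists of exactly those $u$ for which $B(u,v)$ is a block, and this block is a prefix of $L(u)$.
It is the set of vertices of $L(u)$ adjacent to $v$.
Since $uv$ is an edge, the end of the prefix is found with $O(\log n)$ triangle queries by descending the search tree.
So step (1) yields $B=B(u,v)$.
We check the other steps in two claims.

\begin{claim}
When $u$ is processed, it belongs to $M$, and step (2) keeps $M$ sorted.
At the end of the round, $M=N^-(v)$.
\end{claim}

\begin{proof}
A vertex $y\in N^-(v)$ other than $v-1$ belongs to $B(u',v)$ for exactly one $u'$, namely its greatest neighbour less than $v$.
Conversely, each $B(u',v)$ is contained in $N^-(v)\setminus\{v-1\}$.
This gives the last statement.
Since $u\in N^-(v)$, it also shows that $u=v-1$ or $u\in B(u',v)$ for some $u'>u$, and in both cases $u$ is already in $M$.

Let $w\in B(u,v)$, and suppose that $M$ already contains a vertex $y$ with $w<y<u$.
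Then $y\in B(u',v)$ for some $u'$ with $u<u'<v$.
The edges $wu$ and $yu'$ force the edge $wu'$, contrary to $s(w,u)=v$.
Hence all of $B(u,v)$ belongs immediately before $u$.
\end{proof}

\begin{claim}
At the end of the round, $a(u)=g_v(u)$ for all $u\leq v$.
\end{claim}

\begin{proof}
If $u<v$ and $u\notin U(v)$, then $g_v(u)=g_{v-1}(u)$, and $a(u)$ is not changed.
Let $u\in U(v)$.
Every $w\in B(u,v)$ is less than $u$, so $a(w)$ has not yet been changed in this round when $u$ is processed.
Thus $a(w)=g_{v-1}(w)=g(w,u)$ by Lemma~\ref{lem:stable}, and step (3) adds exactly the terms that occur in $g_v(u)$ but not in $g_{v-1}(u)$.
Finally, $g_v(v)=\lambda(v)$.
\end{proof}

It follows that (i)--(iii) hold after round $v$.
By Lemma~\ref{lem:stable}, we then have $a(u)=g(u,v)$ for all $u\in M$, so the output is \eqref{eq:total}.

Steps (1)--(4) are executed once for each proper block, which is $O(n\log n)$ times by Proposition~\ref{prop:blocks}.
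Each execution uses at most one successor query, $O(\log n)$ triangle queries and semiring operations, and $O(\log n)$ time, including its share of sorting $U(v)$.
The rest of a round costs no more than one such execution.
\end{proof}

The algorithm encounters every proper block in step (1), and after the last round $L(u)=B(u,\infty)$.
With Lemma~\ref{lem:terrain}, this gives the following by-product.

\begin{proposition}
\label{prop:list}
For the visibility graph of a terrain with $n$ points, all $O(n\log n)$ blocks $B(u,v)$ can be listed in $O(n\log^2n)$ time, each given by $u$, $v$, and its least and greatest elements.
\end{proposition}

\section{Optimizing the area}
\label{sec:area}

The area of a hole is a sum over consecutive pairs of its vertices, so it cannot be expressed by vertex weights.
The thresholds stay the same, but the value of a block now needs a geometric search.
As in Section~\ref{sec:reduction}, we fix the leftmost point $o$ and let $G=G(o;p_1,\ldots,p_n)$.
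For $w<u$, let
\[c(w,u)=\tfrac12\det(p_w-o,\,p_u-o),\]
which is the area of the triangle $op_wp_u$.
For a clique $K=\{v_1<\cdots<v_j\}$, let $\area(K)=\sum_{i<j}c(v_i,v_{i+1})$.
When $j\geq2$, this is the area of the corresponding hole.
Theorem~\ref{thm:area} follows by applying the next proposition to every choice of $o$.

\begin{proposition}
\label{prop:area}
A clique $K$ of $G$ with $|K|\geq2$ that maximizes $\area(K)$ can be found in $O(n\log^4n)$ time.
For $k\geq3$, a clique of size $k-1$ that maximizes or minimizes $\area(K)$ can be found, if one exists, in $O(kn\log^4n)$ time.
\end{proposition}

We need two lemmas.
Let $I$ be a non-leaf node of the halving tree.
For $w\in I^-$, let $\rho(w)$ be the least neighbour of $w$ in $I^+$, or $\infty$ if there is none.
For $u\in I^+$, let $\sigma(u)$ be the greatest neighbour of $u$ in $I^-$, or $-\infty$ if there is none.

\begin{lemma}
\label{lem:cut}
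Vertices $w\in I^-$ and $u\in I^+$ are adjacent if and only if $\rho(w)\leq u$ and $w\leq\sigma(u)$.
After the preprocessing of Lemma~\ref{lem:terrain} for the terrain and its mirror image, all values of $\rho$ and $\sigma$ at $I$ can be computed in $O(|I|\log n)$ time.
\end{lemma}

\begin{proof}
The inequalities are clearly necessary, and they are sufficient if one of them is an equality.
Otherwise, $w<\sigma(u)<\rho(w)<u$, and \ref{P2} gives the edge $wu$.

Let $r=\max I^-$, so that $\rho(r)=r+1$.
For any other $w\in I^-$, the greatest neighbour $y$ of $w$ in $I^-$ is the vertex following $w$ on the upper convex hull of the terrain points $q_w,\ldots,q_r$.
One right-to-left Graham scan finds $y$ for all $w$ in $O(|I|)$ time.
Then $\rho(w)=s(w,y)$ if this value lies in $I^+$, and $\rho(w)=\infty$ otherwise.
The computation of $\sigma$ is symmetric.
\end{proof}

The second lemma is routine range searching.
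A \emph{row} is a triple $(w,J,f)$, where $w\in\{1,\ldots,n\}$, $J$ is a subinterval of $\{1,\ldots,n\}$, and $f$ is an affine function on $\mathbb{R}^2$.
A \emph{column} is a pair $(u,J')$, where $u\in\{1,\ldots,n\}$ and $J'$ is a subinterval of $\{1,\ldots,n\}$.
The row and the column \emph{meet} if $u\in J$ and $w\in J'$.

\begin{lemma}
\label{lem:range}
Given $N\leq n^{O(1)}$ rows and columns, in $O(N\log^3n)$ time we can find, for every column $(u,J')$, a row $(w,J,f)$ meeting it that maximizes $f(p_u)$, or report that no row meets it.
\end{lemma}

\begin{proof}
Store the rows in a segment tree according to their intervals $J$.
At each node of that tree, build a balanced search tree on the rows stored there, ordered by $w$.
Call the set of rows in a subtree of such a search tree \emph{canonical}.
Every row belongs to $O(\log^2n)$ canonical sets, and the rows meeting a given column form a union of $O(\log^2n)$ canonical sets, found in $O(\log^2n)$ time.
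The upper envelope of $r$ affine functions on $\mathbb{R}^2$ can be built and preprocessed for point location in $O(r\log r)$ time, after which it can be evaluated in $O(\log r)$ time (see~\cite{BCKO}).
Doing this for every canonical set gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:area}]
For an edge $wu$ with $w<u$, let $A(w,u)$ be the maximum of $\area(K)$ over the cliques $K$ leading to $wu$.
For a block $B(u,y)$, proper or not, let
\begin{equation}
\label{eq:beta}
\beta(u,y)=\max_{w\in B(u,y)}\bigl(A(w,u)+c(w,u)\bigr).
\end{equation}
The optimum is the largest of the values $\beta(u,y)$.
By Lemma~\ref{lem:basic}(3), every edge $uv$ with $u<v$ satisfies
\begin{equation}
\label{eq:A}
A(u,v)=\max\bigl(\{0\}\cup\{\beta(u,y)\colon B(u,y)\neq\emptyset,\ y\leq v\}\bigr).
\end{equation}
We use \eqref{eq:A} to define $A(u,v)$ for non-adjacent $u<v$ as well.
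Then $A(u,\cdot)$ is a step function that changes only at the values $y$ for which $B(u,y)$ is a block.

List the blocks by Proposition~\ref{prop:list}, and keep a running maximum for each, initially $-\infty$.
Traverse the halving tree, visiting each node after its left subtree and before its right subtree.
At a non-leaf node $I$, we will account for all terms of \eqref{eq:beta} with $w\in I^-$ and $u\in I^+$.
Every node separating some $w<u$ from $u$ is visited before the leaf $\{u\}$.
So all values $\beta(u,\cdot)$ are final on reaching that leaf, and there we compute $A(u,\cdot)$ by taking prefix maxima.
In particular, on reaching a non-leaf node $I$, we know $A(w,\cdot)$ for all $w\in I^-$.

At $I$, we compute $\rho$ and $\sigma$ and form the following rows and columns.
For each $w\in I^-$ with $\rho(w)$ finite, cut the interval $[\rho(w),\max I^+]$ just before every $y$ for which $B(w,y)$ is a block.
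On each resulting interval $J$, the function $A(w,\cdot)$ has a constant value $\alpha$, and we form the row $(w,J,f)$ with
\[f(p)=\alpha+\tfrac12\det(p_w-o,\,p-o).\]
For each $u\in I^+$ and each block $B$ of $u$ such that the interval
\[J'=[\min B,\max B]\cap[\min I^-,\sigma(u)]\]
is non-empty, form the column $(u,J')$.

By Lemma~\ref{lem:cut}, a row with first entry $w$ meets this column only if $w$ is adjacent to $u$, and then $w\in B\cap I^-$ by Lemma~\ref{lem:basic}(1).
Conversely, each $w\in B\cap I^-$ has a row meeting the column, and this row satisfies $f(p_u)=A(w,u)+c(w,u)$.
Hence Lemma~\ref{lem:range} yields, for every block, the largest of its terms to be accounted for at $I$.

\begin{claim}
\label{claim:rows}
Over all nodes, $O(n\log n)$ rows and columns are formed.
\end{claim}

\begin{proof}
The number of rows at $I$ is at most $|I^-|$ plus the number of blocks $B(w,y)$ such that $I$ separates $w$ and $y$.
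For a fixed $u$, the intervals $[\min B,\max B]$ of its blocks are disjoint, so at most one of them meets $I^-$ without starting in $I^-$.
Thus the number of columns at $I$ is at most $|I^+|$ plus the number of blocks $B=B(u,y)$ such that $I$ separates $\min B$ and $u$.
In each of these two counts, a block contributes at no more than one node.
The claim follows from Proposition~\ref{prop:blocks}.
\end{proof}

The blocks of $w$ and of $u$ that are relevant at $I$ are consecutive in their sorted lists and are located by binary search.
So Claim~\ref{claim:rows} and Lemmas~\ref{lem:cut} and~\ref{lem:range} give a total time of $O(n\log^4n)$.
An optimal clique is recovered by recording where each maximum in \eqref{eq:beta} and \eqref{eq:A} is attained.

For cliques of prescribed size, let $A_j(w,u)$ be the maximum area of a clique of size $j$ leading to $wu$, with value $-\infty$ if there is none.
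Define $\beta_j$ from $A_j$ by \eqref{eq:beta}.
Then $A_1=0$, and $A_{j+1}(u,v)$ is the maximum of $\beta_j(u,y)$ over the blocks $B(u,y)$ with $y\leq v$.
One traversal as above, omitting rows with $\alpha=-\infty$, computes $\beta_j$ from $A_j$.
The optimum for cliques of size $k-1$ is the largest value of $\beta_{k-2}$, so $k-2$ traversals suffice.
To minimize the area, negate $c$ and the determinant in $f$.
\end{proof}

\section{Cliques in polygon visibility graphs}
\label{sec:polygons}

We finish with Theorem~\ref{thm:polygon}.
Regard $P$ as a closed region, and shear it so that its vertices have distinct first coordinates.
Fix a vertex $o$.
The directions from $o$ that point strictly to the right and lie in the closed interior angle of $P$ at $o$ form at most two angular intervals.
These split the neighbours of $o$ that lie to its right into at most two \emph{groups}.

\begin{lemma}
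\label{lem:groups}
Two neighbours $p$ and $q$ of $o$ lying to its right are adjacent if and only if they belong to the same group and the triangle $opq$ contains no other member of that group.
\end{lemma}

\begin{proof}
Let $\Delta$ be the triangle $opq$.
If $p$ and $q$ are adjacent, then the boundary of $\Delta$ lies in $P$, and so does $\Delta$, as $P$ is simple.
Hence $p$ and $q$ are in the same group, and by general position, $\Delta$ contains no other vertex of $P$.

Conversely, suppose that $p$ and $q$ are in the same group, so that $\Delta$ lies in $P$ near $o$.
No side of $P$ crosses $op$ or $oq$, and no side incident to $o$ enters the interior of $\Delta$.
Therefore a side of $P$ that meets the interior of $\Delta$ has an end there.
If the interior of $\Delta$ contains no vertex of $P$, it follows that $\Delta\subseteq P$, and $p$ and $q$ are adjacent.
Otherwise, choose a vertex $r$ in the interior of $\Delta$ farthest from the line $pq$.
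The line through $r$ parallel to $pq$ cuts off from $\Delta$ a triangle with apex $o$ and with no vertex of $P$ in its interior.
By the same argument, this triangle lies in $P$.
So $r$ is a neighbour of $o$ in the group of $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
The visibility graph of $P$ can be constructed in $O(m+n\log n)$ time by triangulating $P$ and applying Hershberger's algorithm~\cite{Hershberger}; note that $m\geq n$.
By Lemma~\ref{lem:groups}, a clique with leftmost vertex $o$ consists of $o$ and a clique within one group.
Moreover, a group with members $p_1,\ldots,p_d$ in counterclockwise order induces the graph $G(o;p_1,\ldots,p_d)$.
By Lemmas~\ref{lem:terrain} and~\ref{lem:anchor} and Theorem~\ref{thm:persistent}, a maximum clique in this graph can be found in $O(d\log^2n)$ time, as in the proof of Theorem~\ref{thm:largest}.
The sizes of all groups, over all choices of $o$, sum to $m$.
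\end{proof}

\end{document}
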